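\documentclass[preprint,aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Duality-Free Bounds on $B\to\rho\,\ell\,\bar\nu_\ell$:\\
Sum Rules of Second Order in a Varying External Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The response of a $\rho$ meson to a varying $b\to u$ external field is studied
at second order, where its spectral function is positive. We derive a decreasing
sequence of upper bounds that converges to the magnitude of each of the form
factors $V$, $A_1$, $A_{12}$ and $A_0$ of $B\to\rho\,\ell\,\bar\nu_\ell$. No Borel
window, continuum threshold or wave function enters. At leading power the bounds
are fixed by moments of the parton distributions of the $\rho$ meson. We obtain
them to order $\alpha_s$, as functions of $q^2$, for the three form factors of the
light-lepton mode. In particular
$V(0)^2\le4.8\,\langle x^3\rangle_\perp$,
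$A_1(0)^2\le2.6\,\langle x^3\rangle_\perp$ and
$A_0(0)^2\le2.7\,\langle x^3\rangle_\parallel$, up to power and $O(\alpha_s^2)$
corrections. The central lattice moments give limits of 0.55, 0.41 and 0.38 on
these form factors, less than half of the limits from inclusive $B$-meson sum
rules. The lattice errors are still large, and raise our limits to 0.79, 0.59 and
0.61 at 95\% confidence. We also derive an exact error bound for sum rules of
first order in the field.
\end{abstract}
\maketitle

\section{INTRODUCTION}

The decay $B\to\rho\,\ell\,\bar\nu_\ell$ gives access to $|V_{ub}|$ and to the
chirality of the $b\to u$ current. Both uses require its form factors. At large
recoil these are still taken from QCD sum rules, in which excited states are
removed by an assumption of quark-hadron duality whose error is not known.

Yang~\cite{yang} calculated the form factors from a two-point function of first
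order in a varying external field, and selected the Borel windows by requiring
the $B$ and $\rho$ masses to be reproduced. The results were $V(0)=0.15\pm0.02$
and $A_1(0)=0.12\pm0.01$. Light-cone sum rules~\cite{bb,bsz,gkvd,gao} give about
twice these values, the most precise being $V(0)=0.327\pm0.031$ and
$A_1(0)=0.262\pm0.026$~\cite{bsz}. Lattice QCD has begun to treat the $\rho$ as
a resonance, at large $q^2$ and a heavy pion mass~\cite{lesk}.

Three kinds of constraints that avoid the usual duality ansatz are available.
Unitarity bounds~\cite{bgl,gub} control the shape of a form factor, but without a
normalization point they allow $V(0)$ of order ten. The inclusive sum rules of
Boyd and Rothstein~\cite{br}, which use the $B$ meson as a target, give limits of
order one. More recently Carvunis, Mahmoudi and Monceaux~\cite{cmm} obtained
$V(0)<0.82$, $A_1(0)<0.63$ and $A_2(0)<0.70$ at 95\% confidence. Their limits
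rely on models of the $B$-meson distribution amplitudes and on the sign of a
continuum integral that unitarity does not fix.

In this work we take the $\rho$ meson as the target and go to second order in the
external field. Every intermediate state then contributes with the same sign, the
$B$ meson is the lowest one, and the large $b$ mass makes the amplitude a
short-distance quantity. The form factors are thereby bounded by forward matrix
elements of local light-quark and gluon operators.

Several ingredients are borrowed. Bounding an exclusive channel by an inclusive
sum is the idea of Refs.~\cite{bj,bsuv,br}. The connection between form factors
and parton distributions goes back to Ref.~\cite{dyw}, and was used as a duality
estimate for charmed baryon production in Ref.~\cite{kov}. Moment sum rules for
heavy-quark production on a light hadron appear in Ref.~\cite{svz}. The
unpolarized one-loop coefficient functions are those of Refs.~\cite{gott,gkr}.
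The resulting bounds on heavy-to-light form factors are, to our knowledge, new.

The paper is arranged as follows. The exact inequalities are derived in
Sec.~II\,A and evaluated in QCD in Sec.~II\,B. Section~II\,C applies them to the
error of first-order sum rules. Numerical results and comparisons are given in
Sec.~III, and Sec.~IV is a summary.

\section{THE METHOD}
\subsection{The $\rho$ meson to second order in the external field}

Let an external field of real polarization $e^\mu$ and momentum $q$ couple to
$J^V_\mu=\bar b\gamma_\mu u$ or $J^A_\mu=\bar b\gamma_\mu\gamma_5u$. The
connected second-order forward amplitude is
\begin{equation}
T(y)=i\,e^\mu e^\nu\!\int d^4x\,e^{iqx}
\langle\rho^+(p,\epsilon)|{\rm T}\{J_\mu^\dagger(x)J_\nu(0)\}
|\rho^+(p,\epsilon)\rangle_c ,\qquad y=2p\cdot q .
\label{T}
\end{equation}
We fix $q^2$ in the semileptonic range $0\le q^2<(m_B-m_\rho)^2$ and work in the
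$\rho$ rest frame, with $q=(q_0,0,0,k)$. The $\bar B^0$ meson is produced at
\begin{equation}
y=y_B=m_B^2-m_\rho^2-q^2,\qquad
k=k_B=\frac{\sqrt{y_B^2-4m_\rho^2q^2}}{2m_\rho}.
\end{equation}
Its amplitude $h=\langle\bar B^0|e\cdot J|\rho^+\rangle$ is, up to a phase and in
the standard parametrization~\cite{bsz},
\begin{equation}
\begin{array}{llll}
J^V,\quad&\epsilon=\hat x,\quad&e=\hat y:&h_V=2m_\rho k_BV/(m_B+m_\rho),\\
J^A,&\epsilon=\hat x,&e=\hat x:&h_1=(m_B+m_\rho)A_1,\\
J^A,&\epsilon=\hat z,&e=(k,0,0,q_0):\quad&h_L=8m_Bm_\rho A_{12},\\
J^A,&\epsilon=\hat z,&e=q:&h_t=2m_\rho k_BA_0,
\end{array}
\label{cases}
\end{equation}
where
\begin{equation}
A_{12}=\frac{(m_B+m_\rho)^2y_BA_1-4m_\rho^2k_B^2A_2}
{16m_Bm_\rho^2(m_B+m_\rho)} .
\end{equation}
The last two cases of Eq.~(\ref{cases}) coincide at $q^2=0$.

Besides causality and unitarity we make two assumptions.
\begin{itemize}
\item[(i)] The $\rho$ is treated as stable, as in Refs.~\cite{yang,br,cmm}.
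\item[(ii)] At large $|y|$, $T=O(|y|^{2-\delta})$ for some $\delta>0$. This is
the Regge condition that also underlies the second-moment sum rules of deep
inelastic scattering.
\end{itemize}

Because $q^2$ is timelike, the dispersion relation needs justification. Every
intermediate state contains a $b$ or $\bar b$ quark. The Fourier transform of
$\langle\rho|[J_\mu^\dagger(x),J_\nu(0)]|\rho\rangle_c$ therefore vanishes for
$|q_0|<(m_B^2+{\bf q}^2)^{1/2}-m_\rho$. For a causal commutator with this gap, the
Jost-Lehmann representation~\cite{jl} gives each component of the amplitude, up
to subtractions polynomial in $q$, as
\begin{equation}
\int d^3u\,d\kappa^2\,
\frac{\Psi_1({\bf u},\kappa^2)+q_0\Psi_2({\bf u},\kappa^2)}
{\kappa^2+({\bf q}-{\bf u})^2-q_0^2},\qquad
|{\bf u}|\le m_\rho,\quad \kappa\ge m_B-\sqrt{m_\rho^2-{\bf u}^2}.
\end{equation}
At fixed $q^2$ the denominator is $\kappa^2+{\bf u}^2-q^2-2ku_z$. On the support,
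\begin{equation}
\kappa^2+{\bf u}^2-q^2\ \ge\ m_B^2+m_\rho^2-q^2-2m_B\sqrt{m_\rho^2-{\bf u}^2}
\ \ge\ 2k_B|{\bf u}| .
\end{equation}
The second step is the Cauchy-Schwarz inequality combined with
$m_B^2+m_\rho^2-q^2=2m_\rho(m_B^2+k_B^2)^{1/2}$. The middle expression is strictly
positive because $q^2<(m_B-m_\rho)^2$. Hence the denominator can vanish only for
real $k$ with $|k|\ge k_B$.

A rotation by $\pi$ about the $x$ axis reverses $k$. It carries each $e$ and
$\epsilon$ in Eq.~(\ref{cases}) into the corresponding vector at $-k$, up to a
sign. Thus $T$ is even in $k$. Since $q_0=y/2m_\rho$ and $k^2=q_0^2-q^2$, it is an
analytic function of $y$ except on the real half-lines $|y|\ge y_B$.

Assumption (ii) now gives
\begin{equation}
T(y)=T_0+T_1y+y^2\int_{y'\ge y_B}\frac{1}{y'^2}
\left[\frac{d\sigma_+(y')}{y'-y}+\frac{d\sigma_-(y')}{y'+y}\right],
\label{disp}
\end{equation}
with
\begin{equation}
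\frac{d\sigma_+}{dy}=\sum_X(2\pi)^3\delta^4(p+q-p_X)\,
|\langle X|e\cdot J|\rho^+\rangle|^2=|h|^2\delta(y-y_B)+\cdots .
\end{equation}
The crossed measure $d\sigma_-$ is the analogous sum for $J^\dagger$. Both cuts
have real $k$, so they are physical throughout and both measures are positive.
The crossed channel has isospin 3/2. All states other than the $\bar B^0$ lie
at $y'>y_B$.

Let $T_N$ be the coefficient of $y^N$ in $T$, and put $b_N=y_B^{N+1}T_N$. For even
$N\ge2$, Eq.~(\ref{disp}) yields
\begin{equation}
b_N=|h|^2+\int_{y>y_B}\Bigl(\frac{y_B}{y}\Bigr)^{N+1}(d\sigma_++d\sigma_-).
\end{equation}
The integrand is positive and decreases to zero with $N$. By dominated
convergence,
\begin{equation}
b_2\ge b_4\ge b_6\ge\cdots\ge|h|^2,\qquad
\lim_{N\to\infty}b_N=|h|^2 .
\label{exact}
\end{equation}
These relations are exact under (i) and (ii), for all four cases and the whole
range of $q^2$.

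\subsection{The derivation of the QCD bounds}

At $y=0$ the $b$ quark is off shell by $\Delta=m_b^2-q^2$. For low $N$ and
$\Delta\gg m_b\Lambda$, with $\Lambda$ a hadronic scale, $T_N$ is given by the
local operator product expansion (OPE). No use is made of the OPE on the cuts.
The leading operators have twist two and spin $N$. For even $N$ their matrix
elements are
\begin{equation}
M_N=\langle x^{N-1}\rangle=\int_0^1dx\,x^{N-1}[u(x)+\bar u(x)],\qquad
G_N=\int_0^1dx\,x^{N-1}g(x),
\end{equation}
where the distributions are those of the $\rho^+$. The labels $\perp$ and
$\parallel$ will refer to helicity $\pm1$ and $0$.

A real $\epsilon$ carries no vector polarization, so the helicity and quark
transversity operators drop out. For $\epsilon=\hat x$ there is an interference
between helicities $+1$ and $-1$. A twist-two quark operator cannot change the
helicity by two units, but a gluon operator can~\cite{jm}. Its matrix element
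$\delta G_N$ is the difference between the moments for gluons polarized along
$\hat x$ and along $\hat y$.

At tree level, a massless quark of momentum $l=xp$ contributes
\begin{equation}
\frac{4(l\cdot e)\,[(l+q)\cdot e]-2e^2\,l\cdot q}{\Delta-xy}
\end{equation}
to $T$, with weight $u(x)\,dx/x$, for either current. The antiquark term follows
from $y\to-y$. At leading power the numerator is $xy$ in the first two cases of
Eq.~(\ref{cases}), and $x^2y^2+q^2xy$ in the last two. Expanding in $y$ gives,
respectively,
\begin{equation}
T_N=M_N^\perp/\Delta^N,\qquad T_N=m_b^2M_N^\parallel/\Delta^N .
\label{tree}
\end{equation}

For the $O(\alpha_s)$ terms we first take $q^2<0$. The partonic spectral function
is then that of charged-current heavy-quark production. For massless light quarks
the vector and axial currents contribute equally to it. In terms of the structure
functions ${\cal F}_i(\xi)=u(\xi)+O(\alpha_s)$ of Ref.~\cite{gkr}, with
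$\xi=\Delta/y$, the spectral tensor of either current is
\begin{equation}
-g^{\mu\nu}{\cal F}_1+\frac{4\Delta}{y^2}\,p^\mu p^\nu{\cal F}_2
+\hbox{terms containing $q^\mu$ or $q^\nu$}.
\end{equation}
Thus $d\sigma_+/dy={\cal F}_1$ in the transverse cases, apart from the term in
$\delta G_N$, and $d\sigma_+/dy=\Delta{\cal F}_2+q^2{\cal F}_1$ for $h_L$. Since
\begin{equation}
\int\frac{dy}{y^{N+1}}\,{\cal F}_i
=\frac1{\Delta^N}\int_0^1d\xi\,\xi^{N-1}{\cal F}_i(\xi),
\end{equation}
the Wilson coefficients are Mellin moments of the coefficient functions. These
moments are analytic for $q^2<m_b^2$, so the same expressions hold at timelike
$q^2$. They are denoted by $c_N$, $d_N$ and $g_N^{T,L}$ and are given in the
Appendix. The coefficient $\varphi_N$ of $\delta G_N$ is derived there as well.

Reference~\cite{gkr} uses the pole mass. From now on $m_b$ is the
$\overline{\rm MS}$ mass at the factorization scale $\mu$, with
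\begin{equation}
m_{\rm pole}^2=m_b^2\Bigl(1+\frac{2\alpha_s}{3\pi}\,\eta\Bigr),\qquad
\eta=4-3\ln\frac{m_b^2}{\mu^2}.
\end{equation}
Put $r=q^2/m_b^2$. In Eq.~(\ref{tree}) this substitution produces the relative
corrections $-N\eta/(1-r)$ from $\Delta^{-N}$ and $+\eta$ from the factor $m_b^2$,
in units of $2\alpha_s/3\pi$. Inserting the result into Eq.~(\ref{exact}), we
arrive at the bounds
\begin{align}
|h_{V,1}|^2&\le y_B\Bigl(\frac{y_B}{\Delta}\Bigr)^N
\Bigl[K_N^TM_N^\perp+\frac{\alpha_s}{\pi}
\bigl(g_N^TG_N^\perp\pm\varphi_N\,\delta G_N\bigr)\Bigr],\label{bT}\\
|h_L|^2&\le m_b^2\,y_B\Bigl(\frac{y_B}{\Delta}\Bigr)^N
\Bigl[K_N^LM_N^\parallel+\frac{\alpha_s}{\pi}\,g_N^LG_N^\parallel\Bigr].
\label{bL}
\end{align}
The upper sign belongs to $h_V$, and
\begin{align}
K_N^T&=1+\frac{2\alpha_s}{3\pi}\Bigl[c_N-d_N+\gamma_N\ln\frac{\Delta}{\mu^2}
-\frac{N\eta}{1-r}\Bigr],\\
K_N^L&=1+\frac{2\alpha_s}{3\pi}\Bigl[c_N-r\,d_N+\gamma_N\ln\frac{\Delta}{\mu^2}
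-\frac{N\eta}{1-r}+\eta\Bigr],
\end{align}
with $\gamma_N=\frac32+\frac1{N(N+1)}-2S_N$ and $S_N=\sum_{j=1}^N1/j$. The
amplitude $h_t$, needed for the $\tau$ mode, obeys Eq.~(\ref{bL}) at $q^2=0$. At
other $q^2$ we have established this for $h_t$ only at tree level.

Equations (\ref{bT}) and (\ref{bL}) omit terms of order $\alpha_s^2$ and power
corrections. The first power correction has relative order $m_b\Lambda/\Delta$ and
comes from chirality-odd operators of twist three. Chirality-even terms of this
order would change the helicity of the target by one unit, and vanish for our
polarizations. The first power correction can be removed at a price. Adding the
positive quantities $b_N$ of the vector and axial currents, with the same $e$ and
$\epsilon$, cancels all chirality-odd operators. The bounds therefore hold with
doubled right-hand sides up to $O(\alpha_s^2)$ and
$O(m_b^2\Lambda^2/\Delta^2)$. Target-mass effects belong to the latter class.

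\subsection{An error bound for first-order sum rules}

The same $b_N$ controls the error made by a sum rule of first order in the field.
Let $j=\bar b\,i\gamma_5d$, and let $w(y)$ be a real, rapidly decreasing weight
with $w(y_B)=1$, such as a Borel exponential. On the states $X$ of the direct
channel define the vectors
\begin{equation}
\alpha_X=w(y)\Bigl(\frac{y}{y_B}\Bigr)^{\frac{N+1}2}\langle X|j|0\rangle,\qquad
\beta_X=\Bigl(\frac{y_B}{y}\Bigr)^{\frac{N+1}2}\langle X|e\cdot J|\rho^+\rangle .
\end{equation}
The scalar product is $\int dy\sum_X(2\pi)^3\delta^4(p+q-p_X)$, which gives the
$B$ meson unit weight. Then $C=(\alpha,\beta)$ is the $w$-weighted spectral
integral of $\langle0|{\rm T}\{j^\dagger\,e\cdot J\}|\rho\rangle$, with no
continuum subtracted. Likewise $S=(\alpha,\alpha)$ is a weighted integral of the
two-point spectral function of $j$. Finally $(\beta,\beta)\le b_N$.

Write $\beta=(C/S)\alpha+\beta'$, and let $f=\langle B|j|0\rangle$. The $B$
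component of $\beta'$ is $h-fC/S$. The vector $\beta'$ is orthogonal to $\alpha$,
and its squared norm is at most $b_N-|C|^2/S$. The part of the unit vector
$|B\rangle$ orthogonal to $\alpha$ has squared norm $1-|f|^2/S$. The
Cauchy-Schwarz inequality gives
\begin{equation}
\Bigl|h-\frac{fC}{S}\Bigr|^2\le
\Bigl(1-\frac{|f|^2}{S}\Bigr)\Bigl(b_N-\frac{|C|^2}{S}\Bigr).
\label{gram}
\end{equation}
Gram inequalities of this kind are known for atomic transition
moments~\cite{wein}. Whereas the mass test of Ref.~\cite{yang} is a consistency
check on a Borel window, Eq.~(\ref{gram}) is a two-sided bound valid for every
Borel mass. We do not evaluate it numerically here.

\section{RESULTS AND DISCUSSION}
\subsection{The coefficients and their stability}

We use $m_B=5.280$~GeV, $m_\rho=0.775$~GeV and
\begin{equation}
\mu=3\ {\rm GeV},\qquad m_b(\mu)=4.50\ {\rm GeV},\qquad\alpha_s(\mu)=0.253,
\end{equation}
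corresponding to $m_b(m_b)\simeq4.19$~GeV. We consider $r=0$, $1/5$ and $2/5$.

Table~\ref{t3} shows that $g_N^T+\varphi_N$ and $g_N^L$ are negative at all three
points. We take the moments of the parton densities at this scale to be
nonnegative, so that $|\delta G_N|\le G_N^\perp$. The gluon terms can then be
dropped from the upper bounds, leaving one hadronic number in each:
\begin{equation}
V^2\le C_V\,M_N^\perp,\qquad A_1^2\le C_1\,M_N^\perp,\qquad
A_{12}^2\le C_{12}\,M_N^\parallel .
\label{simple}
\end{equation}
The coefficients are listed in Table~\ref{t1}. At $q^2=0$ the last inequality is
equivalent to $A_0(0)^2\le1.39\,M_2^\parallel$ for $N=2$ and to
$A_0(0)^2\le2.69\,M_4^\parallel$ for $N=4$.

The one-loop factors $K_N$ differ from unity by 2--10\%. To test the scale
dependence at $q^2=0$, we repeat the evaluation with
$(\mu,m_b,\alpha_s)=(2\ {\rm GeV},4.97\ {\rm GeV},0.301)$ and
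$(4.19\ {\rm GeV},4.19\ {\rm GeV},0.224)$. The quark moments are evolved as
$M_N\propto\alpha_s^{-8\gamma_N/25}$. The quark terms then change by between
$-18\%$ and $+6\%$, and the limits on the form factors by about half as much. The
truncation errors grow with $N$ and $q^2$, so we stop at $N=4$ and
$q^2=8.1$~GeV$^2$.

\subsection{Numerical analysis of form factors}

A first result needs no calculated hadronic matrix element. By $G$ parity the $u$
and $d$ flavors carry equal momentum in a $\rho^+$ of any polarization. The
momentum sum rule then gives $M_2\le1/2$, and hence
\begin{equation}
|V(0)|\le1.12,\qquad|A_1(0)|\le0.83,\qquad|A_0(0)|\le0.83 .
\label{free}
\end{equation}

The fourth moment is much more restrictive. The unquenched lattice study of
Ref.~\cite{rqcd} covers only $N=2$, so we use the quenched calculation of
Ref.~\cite{best} at $\mu=2.4$~GeV. We adopt $0.066\pm0.039$ for the spin average
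$(M_4^\parallel+2M_4^\perp)/3$ and $-0.01\pm0.06$ for $M_4^\parallel-M_4^\perp$.
Evolution to 3~GeV multiplies these by 0.93. The gluon admixture generated in this
step is smaller than the negative gluon term already dropped. Treating the two
errors as independent, we have
\begin{equation}
M_4^\perp=0.064\pm0.041,\qquad M_4^\parallel=0.055\pm0.052 .
\label{input}
\end{equation}
These errors do not include quenching. Since Eq.~(\ref{simple}) is linear in the
moments, any other input can be substituted directly. The central values give
\begin{equation}
|V(0)|\le0.55,\qquad|A_1(0)|\le0.41,\qquad|A_0(0)|\le0.38 .
\label{num}
\end{equation}
Raising the moments by 1.645 standard deviations gives the one-sided 95\% limits
0.79, 0.59 and 0.61. The $q^2$ dependence is shown in Table~\ref{t2}. The
form factors at $q^2=0$ of both Ref.~\cite{yang} and Ref.~\cite{bsz} satisfy the
bounds.

The decay rate for a massless lepton is
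\begin{equation}
\frac{d\Gamma}{dq^2}=\frac{G_F^2|V_{ub}|^2m_\rho k_B}{96\pi^3m_B^3}
\bigl[\,|h_L|^2+2q^2(|h_V|^2+|h_1|^2)\bigr],
\end{equation}
so it is bounded as well, and $\delta G_N$ cancels in the bound. Simpson's rule on
the three tabulated points gives
\begin{equation}
\frac{\Gamma(\bar B^0\to\rho^+e^-\bar\nu_e;\ q^2<8.1\ {\rm GeV}^2)}{|V_{ub}|^2}
\lesssim(97\,M_4^\parallel+73\,M_4^\perp)\times10^{12}\ {\rm s}^{-1},
\end{equation}
which is $10\times10^{12}\ {\rm s}^{-1}$ for the central moments.

We now compare with the two closest calculations in the literature.

The first is that of Boyd and Rothstein~\cite{br}, which also rests on
positivity. Applied to our amplitudes, their sum rule reads at leading order
\begin{equation}
|h_{V,1}|^2\le2m_BE_\rho,\qquad|h_L|^2\le2m_BE_\rho\,(m_B-\bar\Lambda)^2,
\label{BR}
\end{equation}
where $2m_BE_\rho=m_B^2+m_\rho^2-q^2$ and $\bar\Lambda=0.39$~GeV is their central
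value. For $B\to\pi$ they find that one-loop terms change the upper bound by at
most 15\%. Equation~(\ref{free}) already matches Eq.~(\ref{BR}) at $q^2=0$. With
the central moments our $N=4$ limits are lower by factors of 1.6 to 2.5, and every
entry of Table~\ref{t2} remains lower at 95\% confidence. The central limits also
remain lower after multiplication by $\sqrt2$, which removes the first power
correction. The gain arises because the weight $x^{N-1}$ suppresses excited states
without a cutoff on their energy. Their separate bound on a combination of form
factors that is suppressed at large recoil is complementary to ours.

The second is that of Ref.~\cite{cmm}, which is restricted to $q^2=0$. Our limits
need neither a model distribution amplitude nor an assumed sign of the continuum.
They also extend to $q^2>0$ and bound the longitudinal amplitude directly. For
$V(0)$ and $A_1(0)$, our 95\% limits 0.79 and 0.59 are to be compared with 0.82
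and 0.63. This margin is smaller than our uncalculated corrections, so with the
present lattice errors we claim no significant numerical gain at that confidence
level. For $A_2(0)=1.344A_1(0)-0.344A_0(0)$ our 95\% limits give only about 1.0,
which is weaker than their conditional value. The difference between
Eq.~(\ref{num}) and our 95\% limits is due entirely to the errors in
Eq.~(\ref{input}).

In closing, we test the method on two transitions for which both sides are known
from the lattice. For a pseudoscalar target and the vector current, the derivation
of Eq.~(\ref{bL}) gives $f_+(0)^2\le(y_B/m_b^2)^{N-1}K_N^LM_N$, where light-quark
masses are neglected and the negative gluon term is dropped. For $B\to K$ the
connected moment $\langle x^3\rangle_s^K=0.0881(41)$ at 2~GeV~\cite{etmc} yields
$f_+(0)\le0.46$. The direct lattice value is $0.332(12)$~\cite{hpqcd}. For
$D\to\pi$ we take $N=2$, $\mu=2$~GeV, $m_c(\mu)=1.09$~GeV and the connected moment
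$\langle x\rangle_u^\pi=0.22$~\cite{etmc}. Then $K_2^L=0.82$ and $f_+(0)\le0.73$,
while the direct value is $0.63$~\cite{fnal}. Both bounds are satisfied, and both
lie within 40\% of the form factor.

\section{SUMMARY}

We have carried the varying external field to second order on a $\rho$-meson
target. Causality and positivity give the convergent sequence of bounds
(\ref{exact}) on the $B\to\rho$ form factors, and the error bound (\ref{gram}) for
first-order sum rules. The low members of the sequence have been evaluated at
leading power and order $\alpha_s$ in Eqs.~(\ref{bT}) and (\ref{bL}). With the
central lattice moments they improve the inclusive bounds at large recoil by about
a factor of two, without a Borel window or a continuum model.

The numerical results are upper limits. They do not replace the light-cone
estimates of the form factors, and they neglect the $\rho$ width and power
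corrections. Their largest quantified uncertainty comes from $\langle x^3\rangle$
of the polarized $\rho$ meson, which can be computed on the lattice without a
heavy quark.

\appendix
\section{}

Put $\lambda=-q^2/\Delta=-r/(1-r)$. The $\overline{\rm MS}$ result of
Refs.~\cite{gott,gkr}, Eqs.~(2) and (A1)--(A7) of the latter, has the form
\begin{equation}
{\cal F}_i=u+\frac{\alpha_s}{2\pi}\left\{\frac43\left[
\Bigl(\frac{1+z^2}{1-z}\Bigr)_+\ln\frac{\Delta}{\mu^2}+Q_i\right]\otimes u
+H_i\otimes g\right\}.
\end{equation}
The first moment of $Q_2$ vanishes, as the Adler sum rule requires. Collecting
terms, we can therefore write $Q_2=[R]_+$, with
\begin{align}
R&=\frac{1+z^2}{1-z}\ln\frac{(1-z)^2}{z(1-\lambda z)}-\frac2{1-z}+2(1+z)
+\frac{2\lambda-1-z}{1-\lambda z}+\frac{1-z}{2(1-\lambda z)^2},\\
Q_2-Q_1&=\frac{1-\lambda}{\lambda}\ln(1-\lambda)\,\delta(1-z)+3z-1
+\frac{2\lambda-1-2z+z^2}{1-\lambda z}.
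\end{align}
With $L=\ln\frac{1-\lambda z}{(1-\lambda)z}$, the gluon functions are
\begin{align}
H_1&=H_0+4\lambda z(1-z)-\frac{1-z}{1-\lambda z}
+2(1-\lambda)z(1-2\lambda z)L,\\
H_2&=H_0+(2-6\lambda+12\lambda^2)z(1-z)-\frac{\lambda(1-z)}{1-\lambda z}
+6\lambda(1-\lambda)z(1-2\lambda z)L,\\
H_0&=\frac{z^2+(1-z)^2}{2}\,\ln\frac{\Delta^2(1-z)^2}{m_b^2\mu^2z^2}.
\end{align}

It remains to find the dependence on the linear polarization $\varepsilon$ of the
gluon. We use the light-front wave function of the transverse current, as in
Ref.~\cite{nz}. Let the $b$ quark carry the fraction $a=1-\bar a$ of its momentum
and the transverse momentum ${\bf l}$. Up to a common factor, the sum over quark
spins is the sum of the squares of
\begin{equation}
\frac{(2a-1)\,{\bf e}\cdot{\bf l}}{D},\qquad\frac{{\bf e}\times{\bf l}}{D},\qquad
\frac{\bar a\,m_b}{D},\qquad
D={\bf l}^2+\bar a\,(m_b^2-aq^2).
\end{equation}
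The two diagrams for absorbing a real gluon replace each entry by its derivative
$\varepsilon\cdot\partial/\partial{\bf l}$. On shell $D=a\bar a\Delta/z$, so that
\begin{equation}
v\equiv1-{\bf l}^2/D=z\,[\lambda+(1-\lambda)/a],\qquad e^{-L}\le a\le1 .
\end{equation}
Let $\phi$ be the angle between $\varepsilon$ and ${\bf e}$. Averaged over the
direction of ${\bf l}$ and multiplied by $D^2$, the three squared derivatives are
\[
(2a-1)^2\Bigl[v^2\cos^2\phi+\frac{(1-v)^2}2\Bigr],\qquad
v^2\sin^2\phi+\frac{(1-v)^2}2,\qquad\frac{2\bar a^2m_b^2(1-v)}{D}.
\]
The phase space is proportional to $a\bar a\,da$. Fixing the normalization by the
splitting function at $a\to1$, we obtain the coefficient function
\begin{equation}
\frac12\int_{e^{-L}}^1\frac{da}{a\bar a}\Bigl\{(a^2+\bar a^2)[v^2+(1-v)^2]
+\frac{2\bar a}{a}(1-\lambda)z(1-v)-2a\bar a\,v^2\cos2\phi\Bigr\}.
\end{equation}
As a check, cut off the collinear end at $\bar a=\mu^2z/[\Delta(1-z)]$, where
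${\bf l}^2=\mu^2$, and add the usual $\overline{\rm MS}$ term $z(1-z)$. The
$\phi$-independent part then reproduces $H_1$. The remaining part is finite and
equals $-\Phi\cos2\phi$, where
\begin{equation}
\Phi=\int_{e^{-L}}^1v^2\,da=(1-\lambda)z(1-z)+2\lambda(1-\lambda)z^2L
+\frac{\lambda^2z^2(1-z)}{1-\lambda z}\ \ge0 .
\end{equation}
In the massless limit $\lambda\to1$ this reduces to the $z^2$ kernel of
Ref.~\cite{jm}.

Writing $[F]_N=\int_0^1z^{N-1}F\,dz$, the quantities used in Sec.~II\,B are
\begin{equation}
\begin{gathered}
c_N=\int_0^1(z^{N-1}-1)R\,dz,\qquad d_N=[Q_2-Q_1]_N,\qquad\varphi_N=[\Phi]_N,\\
g_N^T=[H_1]_N,\qquad g_N^L=[(1-r)H_2+rH_1]_N .
\end{gathered}
\label{defs}
\end{equation}
At $q^2=0$ they read
\begin{align}
c_N&=S_{N-1}^2+S_{N+1}^2+2S_{N-1}-4+\frac{4N+3}{2N(N+1)},\\
d_N&=-1-\frac2N+\frac1{N+1}+\frac1{N+2},\qquad
\varphi_N=\frac1{(N+1)(N+2)},\\
g_N^T&=[H_0]_N-\frac1{N(N+1)}+\frac2{(N+1)^2},\qquad
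g_N^L=[H_0]_N+2\varphi_N .
\end{align}
For any $q^2$,
\begin{equation}
[H_0]_N=\frac{N^2+N+2}{2N(N+1)(N+2)}\ln\frac{\Delta^2}{m_b^2\mu^2}
-\frac{S_{N-1}}{N}+\frac{2S_N}{N+1}-\frac{2S_{N+1}}{N+2}.
\end{equation}
The other integrals reduce by parts to $I_n=\int_0^1z^n\,dz/(1-\lambda z)$, for
example $\int_0^1z^nL\,dz=I_n/(n+1)$. Here $I_0=-\ln(1-\lambda)/\lambda$ and
$I_n=(I_{n-1}-1/n)/\lambda$. The values are collected in Table~\ref{t3}.

\begin{table}[h]
\caption{One-loop factors and coefficients of Eq.~(\ref{simple}) at $\mu=3$~GeV.}
\label{t1}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$N$&$q^2$ (GeV$^2$)&$K_N^T$&$K_N^L$&$C_V$&$C_1$&$C_{12}$\\ \hline
2&0   &1.026&1.034&2.50&1.38&0.97\\
2&4.05&1.030&1.045&3.40&1.34&0.94\\
2&8.10&1.022&1.046&5.14&1.33&0.94\\
4&0   &1.078&1.102&4.77&2.64&1.87\\
4&4.05&1.068&1.098&7.26&2.86&2.04\\
4&8.10&1.027&1.064&12.9&3.33&2.39\\
\end{tabular}
\end{ruledtabular}
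\end{table}

\begin{table}[h]
\caption{Upper limits on the form factors. Our $N=4$ entries use the central
values of Eq.~(\ref{input}). The 95\% limits in brackets include only the errors
of that equation.}
\label{t2}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
&\multicolumn{3}{c}{This work}&\multicolumn{3}{c}{Eq.~(\ref{BR})}\\
$q^2$ (GeV$^2$)&$|V|$&$|A_1|$&$|A_{12}|$&$|V|$&$|A_1|$&$|A_{12}|$\\ \hline
0   &0.55 [0.79]&0.41 [0.59]&0.32 [0.51]&1.18&0.88&0.80\\
4.05&0.68 [0.98]&0.43 [0.61]&0.33 [0.53]&1.30&0.82&0.74\\
8.10&0.91 [1.30]&0.46 [0.66]&0.36 [0.58]&1.46&0.75&0.67\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[h]
\caption{The moments defined in Eq.~(\ref{defs}), for $m_b/\mu=3/2$.}
\label{t3}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$N$&$r$&$c_N$&$d_N$&$g_N^T$&$\varphi_N$&$g_N^L$\\ \hline
2&0  &3.278 &$-1.417$&$-0.226$&0.083&$-0.115$\\
2&1/5&3.645 &$-1.614$&$-0.288$&0.074&$-0.209$\\
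2&2/5&4.158 &$-1.879$&$-0.370$&0.063&$-0.319$\\
4&0  &8.716 &$-1.133$&$-0.282$&0.033&$-0.245$\\
4&1/5&9.374 &$-1.273$&$-0.317$&0.029&$-0.291$\\
4&2/5&10.275&$-1.461$&$-0.364$&0.023&$-0.346$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
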